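\documentclass[11pt]{article}
\usepackage[a4paper,vmargin=3.2truecm,hmargin=3truecm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\HRabi}[1]{H_{\text{\upshape Rabi}}^{#1}}
\newcommand{\cp}[2]{P^{(#1)}_{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of divisibility and positivity for the constraint polynomials of the asymmetric quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

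\begin{abstract}
We give a short proof of the theorem of Kimoto, Reyes-Bustos and Wakayama on the constraint polynomials of the asymmetric quantum Rabi model (AQRM). The theorem says that, at half-integer bias, one of the two constraint polynomials attached to an energy level divides the other, and that the quotient is positive. A constraint polynomial is the characteristic polynomial of a differential operator acting on polynomials in $t$. Writing this operator in powers of $1-t$ gives a recurrence from which both assertions can be read off. The recurrence shows moreover that the quotient has non-negative coefficients, and gives an explicit formula for them. We also deduce that the AQRM has degenerate eigenvalues only at half-integer bias, and that these are then exactly the Juddian eigenvalues.

\smallskip\noindent
\textbf{2020 Mathematics Subject Classification:} \textit{Primary} 34L40, \textit{Secondary} 81Q10, 15A15.
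\end{abstract}

\tableofcontents

\section{Introduction and overview}

The quantum Rabi model describes a two-level atom coupled to one mode of light. It has a parity symmetry, and energy levels of opposite parity can cross. The asymmetric quantum Rabi model (AQRM) includes a bias term that destroys this parity. With the frequency of the mode set to $1$, its Hamiltonian is
\[
  \HRabi{\e}=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\e\sigma_x ,
\]
where $[a,a^\dag]=1$, $\sigma_x$ and $\sigma_z$ are Pauli matrices, $g,\Delta>0$ and $\e\in\R$. Braak \cite{B2011} observed that crossings nevertheless return when $2\e$ is an integer. They involve the \emph{Juddian} solutions, which are polynomials up to an exponential factor. The parameters at which such solutions exist were determined by Ku\'s \cite{Kus} for $\e=0$, and by Li and Batchelor \cite{LB} in general, in terms of the following polynomials.

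\begin{dfn}\label{def:cp}
For $N\in\Z_{\ge0}$ and $\e\in\R$, put $\cp{N,\e}{-1}=0$, $\cp{N,\e}{0}=1$ and
\begin{equation}\label{eq:P}
  \cp{N,\e}{k}=\bigl(kx+y-k(k+2\e)\bigr)\cp{N,\e}{k-1}-k(k-1)(N-k+1)\,x\,\cp{N,\e}{k-2}\qquad(k\ge1).
\end{equation}
The polynomial $\cp{N,\e}{N}(x,y)$ is the \emph{constraint polynomial}.
\end{dfn}

To account for the crossings, Wakayama \cite{W2017} conjectured that for all $N,\ell\in\Z_{\ge0}$
\begin{equation}\label{eq:main}
  \cp{N+\ell,-\ell/2}{N+\ell}(x,y)=A_N^\ell(x,y)\,\cp{N,\ell/2}{N}(x,y),
\end{equation}
where $A_N^\ell\in\Z[x,y]$ is positive for $x,y>0$. This was proved by Kimoto, Reyes-Bustos and Wakayama \cite[Theorem 3.12]{KRW}. They write the constraint polynomial as a tridiagonal determinant and conjugate by an explicit matrix that diagonalizes the coefficient of $x$. At half-integer bias the new matrix splits into two blocks, which gives divisibility. The block that represents $A_N^\ell$ has entries of both signs, so positivity needs a separate argument. This combines an inductive evaluation of $A_N^\ell(x,0)$, the reality of the roots in $y$, an analysis for large $x$, and the continuity of eigenvalues. A second proof of divisibility, by generating functions, is given in \cite[\S7]{KRW}. It does not yield positivity, and that paper ends by asking for a more direct proof of this part.

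The scheme of \cite{KRW} has recently been carried over to the two-photon model \cite{RW2026}. In another direction, the crossings are explained by a hidden symmetry operator \cite{MBB}, for which Kollar and Dutta \cite{KD} found a closed formula. Li et al.\ \cite{Li2026}, starting from \eqref{eq:main}, proved the relation between the square of this operator and $A_N^\ell$ that was conjectured in \cite{RW2021}.

The purpose of this paper is to obtain divisibility and positivity together, from one short computation. Put $n=N$ and $m=N+2\e$. The constraint polynomial is the characteristic polynomial of an operator on polynomials in $t$ of degree less than $n$, and the basis of powers of $t$ gives \eqref{eq:P}. The basis of powers of $1-t$ gives another recurrence, in which $n$ and $m$ enter only through the numbers
\[
  c_k=(k-n)(m-k).
\]
These numbers are symmetric in $n$ and $m$, so the two constraint polynomials in \eqref{eq:main} are members of a single sequence. They vanish at $k=n$, which gives divisibility. They are positive for $k$ between $n$ and $m$, which gives positivity. In fact $A_N^\ell$ has non-negative coefficients (Theorem \ref{thm:main} and Corollary \ref{cor:formula}). This can be seen for $\ell\le4$ in the examples of \cite{KRW}, but we have not found the general statement in the literature.

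Several ingredients are not new. The operator is the usual confluent Heun operator of the model \cite[\S2]{KRW}. The description of constraint polynomials as its determinants on finite-dimensional spaces goes back to \cite{WY,W2017}. The idea of deducing divisibility from a vanishing off-diagonal product in a second tridiagonal form is due to \cite{KRW}. Splitting a three-term recurrence into two simpler ones is classical in the theory of Stieltjes continued fractions (cf.\ \cite{Chihara}). Our contribution is the choice of basis, in which the quotient is computed without subtraction.

In \S\ref{sec:heun} we recall how the operator arises from the eigenvalue problem. The proof of \eqref{eq:main} is contained in \S\ref{sec:det} and \S\ref{sec:div}, and can be read on its own. In \S\ref{sec:spec} we derive the description of the degenerate spectrum given in \cite[Theorem 3.17]{KRW}. No result of the papers cited above is assumed.

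\section{The confluent Heun operator of the AQRM}\label{sec:heun}

We work in the Bargmann space of entire functions, where $a^\dag=z$ and $a=d/dz$. The domain of $\HRabi{\e}$ contains all pairs of functions of the form $p(z)e^{\pm gz}$ with $p$ a polynomial. For $\psi=(\psi_1,\psi_2)$ and $f_\pm=\psi_1\pm\psi_2$, the equation $\HRabi{\e}\psi=\lambda\psi$ reads
\begin{equation}\label{eq:system}
\begin{aligned}
  (z+g)f_+'+(gz+\e-\lambda)f_++\Delta f_-&=0,\\
  (z-g)f_-'-(gz+\e+\lambda)f_-+\Delta f_+&=0.
\end{aligned}
\end{equation}
This is a first-order system of rank two, so every eigenvalue has multiplicity at most $2$. It is \emph{degenerate} if its multiplicity is $2$.

We call an eigenfunction $\psi$ \emph{Juddian of type $\pm$} if the components of $e^{\pm gz}\psi$ are polynomials, and we then call its eigenvalue Juddian. The reflection
\begin{equation}\label{eq:reflection}
  \bigl(f_+(z),f_-(z)\bigr)\longmapsto\bigl(f_-(-z),f_+(-z)\bigr)
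\end{equation}
carries the $\lambda$-eigenspace of $\HRabi{\e}$ onto that of $\HRabi{-\e}$ and exchanges the two types.

Now put
\begin{equation}\label{eq:param}
  x=(2g)^2,\qquad y=\Delta^2,\qquad n=\lambda+g^2-\e,\qquad m=\lambda+g^2+\e,
\end{equation}
and substitute $f_\pm(z)=e^{-gz}\phi_\pm(t)$ with $t=(z+g)/(2g)$. Then \eqref{eq:system} becomes $L_1\phi_+=\Delta\phi_-$, $L_2\phi_-=\Delta\phi_+$, where
\[
  L_1=n-t\partial_t,\qquad L_2=m+(1-t)(\partial_t-x).
\]
Thus $\phi_+$ is determined by $\phi=\phi_-$, and the system is equivalent to $T\phi=y\phi$ with $T=L_1L_2$. For $\phi=\sum_{k\ge0}u_kt^k$ and $u_{-1}=0$, this equation says that
\begin{equation}\label{eq:coeff}
  (n-k)\bigl((k+1)u_{k+1}+(m-k-x)u_k+xu_{k-1}\bigr)=yu_k\qquad(k\ge0).
\end{equation}

\begin{lem}\label{lem:judd}
Let $g,\Delta>0$ and $\lambda\in\R$.
\begin{enumerate}
\item[$(1)$] There is a Juddian eigenfunction of type $+$ with eigenvalue $\lambda$ if and only if $n\in\Z_{>0}$ and $T\phi=y\phi$ has a non-zero polynomial solution of degree less than $n$.
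\item[$(2)$] The number $\lambda$ is a degenerate eigenvalue if and only if it has Juddian eigenfunctions of both types. These then span the eigenspace.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Juddian eigenfunctions of type $+$ correspond to non-zero polynomial solutions $\phi$. If $\phi$ has degree $d$, then \eqref{eq:coeff} with $k=d+1$ gives $n=d+1$.

(2) Eigenfunctions of different types are linearly independent, because $e^{2gz}$ is not a rational function. This proves the ``if'' part and the last sentence.

Conversely, suppose that the eigenspace has dimension $2$. Then we may impose any one linear condition on an eigenfunction. Imposing $u_0=0$ shows that $n\in\Z_{\ge0}$, since otherwise \eqref{eq:coeff} would force every $u_k$ to vanish. Now impose $u_{n+1}=0$ instead. Equation \eqref{eq:coeff} with $k=n$ gives $u_n=0$, and the equations with $k>n$ then give $u_{n+2}=u_{n+3}=\dots=0$. So there is an eigenfunction of type $+$. Applying this to $\HRabi{-\e}$ and using \eqref{eq:reflection}, we also get one of type $-$.
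\end{proof}

\section{Constraint polynomials and degenerate eigenvalues}

\subsection{Two determinant expressions}\label{sec:det}

In this subsection $n\in\Z_{\ge0}$, the parameters $\e,x,y$ are arbitrary, and $m=n+2\e$. We compute the matrix of
\[
  T=L_1L_2,\qquad L_1=n-t\partial_t,\qquad L_2=m+(1-t)(\partial_t-x),
\]
in two bases of the space $V_n$ of polynomials in $t$ of degree less than $n$. Recall that the leading principal minors of a tridiagonal matrix $(h_{ij})$ satisfy
\begin{equation}\label{eq:continuant}
  D_k=h_{kk}D_{k-1}-h_{k-1,k}h_{k,k-1}D_{k-2},\qquad D_0=1,\quad D_{-1}=0.
\end{equation}
Put $c_k=(k-n)(m-k)$, and define polynomials $R_k,S_k$ in $x,y$ by $R_0=S_0=1$ and
\begin{equation}\label{eq:RS}
  S_{k+1}=yR_k+c_kS_k,\qquad R_{k+1}=S_{k+1}+(k+1)xR_k\qquad(k\ge0).
\end{equation}

\begin{prop}\label{prop:det}
The operator $T$ preserves $V_n$, and
\[
  \cp{n,\e}{n}(x,y)=\det\bigl(y-T|_{V_n}\bigr)=R_n .
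\]
\end{prop}

\begin{proof}
\emph{Powers of $t$.} We have $L_1t^j=(n-j)t^j$ and $L_2t^j=jt^{j-1}+(m-j-x)t^j+xt^{j+1}$. Hence the monomials $e_k=t^{n-k}$ $(1\le k\le n)$ satisfy
\[
  Te_k=(k-1)x\,e_{k-1}+k(k+2\e-x)\,e_k+(k+1)(n-k)\,e_{k+1}.
\]
The coefficients of $e_0$ and $e_{n+1}$ vanish, so $T$ preserves $V_n$. In this basis, the recurrence \eqref{eq:continuant} for $y-T$ is exactly \eqref{eq:P} with $N=n$. This proves the first equality.

\emph{Powers of $s=1-t$.} We have $L_1s^k=(n-k)s^k+ks^{k-1}$ and $L_2s^k=(m-k)s^k-xs^{k+1}$. Hence
\[
  Ts^k=k(m-k)\,s^{k-1}-\bigl(c_k+(k+1)x\bigr)s^k-(n-k-1)x\,s^{k+1}.
\]
In the basis $1,s,\dots,s^{n-1}$, the two entries linking $s^{k-1}$ and $s^k$ have product $-k(m-k)(n-k)x=kxc_k$. So the minors of $y-T$ satisfy
\[
  D_{k+1}=\bigl(y+(k+1)x+c_k\bigr)D_k-kxc_kD_{k-1}\qquad(0\le k<n),
\]
that is,
\[
  D_{k+1}-(k+1)xD_k=yD_k+c_k\,(D_k-kxD_{k-1}).
\]
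This is \eqref{eq:RS} with $R_k=D_k$ and $S_k=D_k-kxD_{k-1}$, which proves the second equality.
\end{proof}

\subsection{Divisibility and positivity}\label{sec:div}

\begin{thm}\label{thm:main}
For all $N,\ell\in\Z_{\ge0}$ there is a non-zero polynomial $A_N^\ell(x,y)$ with non-negative integer coefficients such that
\[
  \cp{N+\ell,-\ell/2}{N+\ell}(x,y)=A_N^\ell(x,y)\,\cp{N,\ell/2}{N}(x,y).
\]
In particular, $A_N^\ell(x,y)>0$ for $x,y>0$.
\end{thm}

\begin{proof}
The choices $(n,m)=(N,N+\ell)$ and $(n,m)=(N+\ell,N)$ give the same numbers $c_k$, hence the same sequence $R_k$. By Proposition \ref{prop:det},
\[
  \cp{N,\ell/2}{N}=R_N,\qquad \cp{N+\ell,-\ell/2}{N+\ell}=R_{N+\ell}.
\]
We have $c_{N+i}=i(\ell-i)$. In particular $c_N=0$, so that $S_{N+1}=yR_N$. By \eqref{eq:RS} and induction, $R_{N+i}=\alpha_iR_N$ and $S_{N+i}=\beta_iR_N$ for $i\ge1$, where $\alpha_0=1$, $\beta_0=0$ and
\begin{equation}\label{eq:ab}
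  \beta_{i+1}=y\alpha_i+i(\ell-i)\beta_i,\qquad \alpha_{i+1}=\beta_{i+1}+(N+i+1)x\,\alpha_i .
\end{equation}
Since $i(\ell-i)\ge0$ for $0\le i<\ell$, the polynomial $A_N^\ell:=\alpha_\ell$ has non-negative integer coefficients. It is non-zero because it contains the term $y^\ell$.
\end{proof}

This completes the proof of Wakayama's conjecture. Solving \eqref{eq:ab} by Euler's rule for continuants (cf.\ \cite{Muir}) gives the coefficients explicitly.

\begin{cor}\label{cor:formula}
Put $w_{2i-1}=(N+i)x$ and $w_{2i}=i(\ell-i)$. Then
\[
  A_N^\ell(x,y)=\sum_{I}y^{\ell-|I|}\prod_{j\in I}w_j,
\]
where $I$ runs over the subsets of $\{1,\dots,2\ell-1\}$ with no two consecutive elements.
\end{cor}

\begin{proof}
For $i\ge1$, consider the sums of $y^{i-|I|}\prod_{j\in I}w_j$ over such subsets of $\{1,\dots,2i-1\}$ and of $\{1,\dots,2i-2\}$. For $i=1$ they equal $\alpha_1=y+(N+1)x$ and $\beta_1=y$. Separating the subsets that contain the largest available index shows that the sums satisfy \eqref{eq:ab}. Hence they equal $\alpha_i$ and $\beta_i$.
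\end{proof}

\begin{ex}
For $\ell=3$ the weights are $(N+1)x,\ 2,\ (N+2)x,\ 2,\ (N+3)x$. Thus
\begin{align*}
  A_N^3(x,y)={}&y^3+\bigl(3(N+2)x+4\bigr)y^2+\bigl((3N^2+12N+11)x^2+4(N+2)x+4\bigr)y\\
  &+(N+1)(N+2)(N+3)x^3,
\end{align*}
which agrees with the expression listed in \cite[\S3.2]{KRW}.
\end{ex}

\begin{rem}
The subsets consisting of odd numbers give $A_N^\ell(x,y)\ge\prod_{i=1}^\ell\bigl(y+(N+i)x\bigr)$ for $x,y\ge0$. Equality holds at $y=0$, since $\{1,3,\dots,2\ell-1\}$ is the only admissible subset of size $\ell$. This recovers the evaluation in \cite[Lemma 3.8]{KRW}.
\end{rem}

The same recurrence treats the lowest levels. For half-integer $\e$ the next statement is \cite[Proposition 3.13]{KRW}.

\begin{cor}\label{cor:low}
Let $n\in\Z_{\ge0}$ and $\e\in\R$ satisfy $n+2\e\le0$. Then $\cp{n,\e}{n}(x,y)>0$ for $x,y>0$.
\end{cor}

\begin{proof}
Here $m\le0$, so $c_k\ge0$ for $0\le k<n$. By \eqref{eq:RS}, $R_k$ and $S_k$ are positive for $0\le k\le n$.
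\end{proof}

\subsection{The degenerate spectrum of the AQRM}\label{sec:spec}

We now combine Theorem \ref{thm:main} with Lemma \ref{lem:judd}.

\begin{thm}\label{thm:spec}
Let $g,\Delta>0$ and $\e,\lambda\in\R$. The following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $\lambda$ is a degenerate eigenvalue of $\HRabi{\e}$.
\item[$(2)$] $2\e\in\Z$ and $\lambda$ is a Juddian eigenvalue of $\HRabi{\e}$.
\item[$(3)$] $2\e\in\Z$ and $\lambda=N+|\e|-g^2$ for some $N\in\Z_{>0}$ with $\cp{N,|\e|}{N}((2g)^2,\Delta^2)=0$.
\end{enumerate}
When they hold, the eigenspace is spanned by two Juddian solutions. Moreover, if $2\e\in\Z$, then for every $\Delta>0$ there is $g>0$ for which $\HRabi{\e}$ has a degenerate eigenvalue.
\end{thm}

\begin{proof}
We use the notation \eqref{eq:param}. By Lemma \ref{lem:judd}(1), Proposition \ref{prop:det} and the reflection \eqref{eq:reflection}, Juddian eigenfunctions of type $+$ and of type $-$ exist if and only if, respectively,
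\[
  (+)\quad n\in\Z_{>0}\ \text{ and }\ \cp{n,\e}{n}(x,y)=0,\qquad\qquad
  (-)\quad m\in\Z_{>0}\ \text{ and }\ \cp{m,-\e}{m}(x,y)=0.
\]
By Lemma \ref{lem:judd}(2), condition (1) holds if and only if both $(+)$ and $(-)$ hold. In that case $2\e=m-n\in\Z$, and two Juddian solutions span the eigenspace.

Suppose that $2\e\in\Z$ and that $(+)$ holds. Then $m$ is an integer, and $m>0$ by Corollary \ref{cor:low}. Theorem \ref{thm:main}, applied with $N=\min(n,m)$ and $\ell=|m-n|$, shows that $\cp{n,\e}{n}$ and $\cp{m,-\e}{m}$ have the same zeros in $x,y>0$. So $(-)$ holds. By symmetry, $(+)$ and $(-)$ are equivalent when $2\e\in\Z$. This proves $(1)\Leftrightarrow(2)$. It also proves $(1)\Leftrightarrow(3)$, since the condition on $\lambda$ in (3) is $(+)$ for $\e\ge0$ and $(-)$ for $\e\le0$.

For the last assertion, put $\ell=2|\e|$ and choose $N\ge1$ with $N(N+\ell)>y$. By \eqref{eq:P} and \eqref{eq:continuant}, for $x\ge0$ we have $\cp{N,\ell/2}{N}(x,y)=\det M(x)$, where $M(x)$ is the real symmetric tridiagonal $N\times N$ matrix with
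\[
  M_{kk}=kx+y-k(k+\ell),\qquad M_{k-1,k}=\sqrt{k(k-1)(N-k+1)x}.
\]
The least eigenvalue of $M(x)$ is continuous in $x$ and negative at $x=0$. It is positive for large $x$, because $M(x)/x\to\operatorname{diag}(1,\dots,N)$. Hence it vanishes at some $x>0$, and (3) holds with $g=\sqrt{x}/2$ and $\lambda=N+|\e|-g^2$.
\end{proof}

\end{document}
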